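\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\CK}{\operatorname{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{propspecial}[thmspecial]{Proposition}
\theoremstyle{definition}
\newtheorem{quess}[thmspecial]{Question}
\newtheorem{defn}[thm]{Definition}
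\newtheorem{ex}{Example}

\begin{document}

\title[The congruence subgroup property for $\Out(A_\Gamma)$]{On the congruence subgroup property for automorphism groups of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the congruence subgroup problem for the automorphism group and the outer automorphism group of a right-angled Artin group whenever the defining graph has no separating triple of vertices. The congruence kernel is a direct product of free profinite groups, with one factor for each domination equivalence class that generates $\Z^2$.

For arbitrary graphs we show that this product is a retract of the congruence kernel, and we determine exactly when the finite nilpotent quotients of the group account for all finite-index subgroups of its outer automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

The congruence subgroup problem asks whether the finite quotients of an automorphism group all come from finite quotients of the object it acts on.
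Let $A$ be a finitely generated group. A \emph{congruence subgroup} of $\Out(A)$ is the kernel of the map $\Out(A)\to\Out(A/K)$, for a characteristic subgroup $K$ of finite index in $A$.
The group $\Out(A)$ has the \emph{congruence subgroup property} (CSP) if each of its finite-index subgroups contains a congruence subgroup.
This happens precisely when the \emph{congruence kernel}
$$\CK(\Out(A))=\ker\big(\wh{\Out(A)}\to\Out(\wh A)\big)$$
is trivial, where hats denote profinite completions.
The same definitions are made for $\Aut(A)$.

A finite simplicial graph $\Gamma$ defines a right-angled Artin group (RAAG) $A_\Gamma$, which has one generator for each vertex and one commutation relation for each edge.
Complete graphs give free abelian groups and edgeless graphs give free groups, and the problem has a long history in both cases.
For $\Z^n$ it is the classical one. The group $\GL(n,\Z)$ has the CSP for $n\geq 3$, by Bass, Lazard and Serre \cite{BLS} and Mennicke \cite{Mennicke}, while Melnikov \cite{Melnikov} showed that the congruence kernel of $\GL(2,\Z)$ is $\wh F_\omega$, the free profinite group of countably infinite rank.
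For free groups, Asada proved that $\Aut(F_2)$ has the CSP \cite{Asada}, and group-theoretic proofs are given in \cite{BER,BL-free}. The problem is open for $F_n$ when $n\geq3$.
Note that $\Out(\Z^2)$ and $\Out(F_2)$ are isomorphic and yet the answers differ. So the answer is a feature of the graph, and not just of the abstract group $\Out(A_\Gamma)$.

We are concerned here with the graphs that lie between these two extremes.

\begin{quess}\label{q:CSP}
For which $\Gamma$ do $\Aut(A_\Gamma)$ and $\Out(A_\Gamma)$ have the congruence subgroup property, and what is the congruence kernel when they do not?
\end{quess}

Answers are known for several other families, including nilpotent groups \cite{BL-nilpotent}, free metabelian groups of low rank \cite{BL-free}, and mapping class groups in genus at most two \cite{DDH,Asada,Boggi}.
For general RAAGs, Charney and Vogtmann \cite{CV} and Minasyan \cite{Minasyan} proved that $\Out(A_\Gamma)$ is residually finite, and Guirardel and Sale \cite{GS} determined when it involves all finite groups.
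We know of no earlier treatment of Question~\ref{q:CSP} beyond free and free abelian groups.

Two features of the graph enter our answer.
The first comes from the domination relation of Servatius \cite{Servatius}, in which $u\leq v$ means $\lk(u)\subseteq\st(v)$.
This is a preorder, and we call one of its equivalence classes a \emph{$\Z^2$--class} if it consists of exactly two vertices and they are adjacent.
Such classes are always an obstruction.

\begin{thmspecial}\label{thms:retract}
Let $\Gamma$ be any graph, and let $t$ be its number of $\Z^2$--classes.
The congruence kernels of $\Aut(A_\Gamma)$ and $\Out(A_\Gamma)$ are isomorphic, and they retract onto the direct product of $t$ copies of $\wh F_\omega$.
\end{thmspecial}

The second feature is a \emph{separating triple}. This is a set of three pairwise non-adjacent vertices in which the star of each one separates the other two.
A separating triple is a symmetric form of a separating intersection of links (SIL). A graph with no SIL has no separating triple, but the converse is far from true (see Section~\ref{sec:triples}).
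Our main result says that, in the absence of separating triples, there is no further obstruction.

\begin{thmspecial}\label{thms:main}
Suppose $\Gamma$ has no separating triple, and let $t$ be its number of $\Z^2$--classes. Then
$$\CK(\Aut(A_\Gamma))\cong\CK(\Out(A_\Gamma))\cong(\wh F_\omega)^t .$$
\end{thmspecial}

This gives a criterion that can be read off the graph.

\begin{corspecial}\label{cors:criterion}
Suppose $\Gamma$ has no separating triple, for instance that it has no SIL.
Then $\Aut(A_\Gamma)$ and $\Out(A_\Gamma)$ have the congruence subgroup property if and only if $\Gamma$ has no $\Z^2$--class.
\end{corspecial}

\begin{proof}
By Theorem~\ref{thms:main} the congruence kernels are trivial exactly when $t=0$. Graphs with no SIL are covered by Lemma~\ref{lem:triple is SIL}.
\end{proof}

One can also ask which finite quotients of $A_\Gamma$ are needed.
For $\GL(n,\Z)$, with $n\geq3$, the abelian ones suffice.
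The next result describes the graphs for which nilpotent quotients suffice, and it needs no hypothesis on $\Gamma$.

\begin{thmspecial}\label{thms:nilpotent}
For any graph $\Gamma$ the following are equivalent.
\begin{enumerate}[\normalfont(1)]
\item Every finite-index subgroup of $\Out(A_\Gamma)$ contains a congruence subgroup defined by a finite nilpotent quotient of $A_\Gamma$.
\item The same holds with quotients that are nilpotent of class at most two.
\item The graph $\Gamma$ has no SIL and no equivalence class of size two.
\end{enumerate}
\end{thmspecial}

To prove Theorem~\ref{thms:main} we take $\Out(A_\Gamma)$ apart with restriction and projection maps, within the class of relative outer automorphism groups studied by Day and Wade \cite{DW}.
These maps are continuous for the congruence topologies, so the problem passes to their images and kernels.
Two things then have to be done.
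We must recognise, in the original graph $\Gamma$, the pieces at which the process stops, and we must solve the problem for each piece.
The pieces are free abelian groups, general linear groups, and Fouxe-Rabinovitch groups of free products.
We show that a free product with three or more factors can occur only if $\Gamma$ has a separating triple, and that a copy of $\GL(2,\Z)$ acting on $\Z^2$ can occur only on a $\Z^2$--class.
Free products with two factors are handled using free profinite products and Asada's theorem.

The hypothesis on $\Gamma$ is used at just one point, and so the proof also gives a reduction for the remaining graphs.

\begin{propspecial}\label{props:reduction}
Suppose that the Fouxe-Rabinovitch groups of Definition~\ref{d:FR} with three or more factors all have the congruence subgroup property.
Then the conclusion of Theorem~\ref{thms:main} holds for every graph.
\end{propspecial}

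\subsection{What is settled and what remains}

We close the introduction with the resulting state of Question~\ref{q:CSP}.

\subsubsection*{Graphs for which the CSP fails:}
\begin{itemize}
\item Any graph with a $\Z^2$--class (Theorem~\ref{thms:retract}). Examples are the graphs of $\Z^2\ast\Z$ and $F_2\times\Z^2$.
\end{itemize}

\subsubsection*{Graphs for which the CSP holds:}
\begin{itemize}
\item Any graph with no separating triple and no $\Z^2$--class (Corollary~\ref{cors:criterion}). Examples are all cycles, all paths other than a single edge, the graphs of $\Z^3\ast\Z$ and $(F_2\times F_2)\ast\Z$, and the family in Example~\ref{ex:tower}.
\end{itemize}

We do not answer the question for graphs that have a separating triple and no $\Z^2$--class.
The smallest of these consists of three isolated vertices, so a complete answer would include the congruence subgroup problem for $\Out(F_3)$.
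Every tree with a vertex of valence at least three also has a separating triple.

\subsection*{Paper structure}
Section~\ref{sec:prelims} contains background on automorphisms of RAAGs, along with the facts about invariant subgraphs that we need.
In Section~\ref{sec:topologies} we discuss congruence topologies and prove Theorem~\ref{thms:retract}.
Section~\ref{sec:pieces} establishes the CSP for commuting partial conjugations and for free products with two factors.
Theorem~\ref{thms:main} and Proposition~\ref{props:reduction} are proved in Section~\ref{sec:main}, and Theorem~\ref{thms:nilpotent} in Section~\ref{sec:nilpotent}.

\section{Generators and separating triples}\label{sec:prelims}

All subgraphs are induced, and we identify them with their vertex sets.
A subgraph $\Theta$ of $\Gamma$ generates a \emph{special subgroup} $A_\Theta$, and killing the other vertices gives a retraction $r_\Theta\colon A_\Gamma\to A_\Theta$.
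The link $\lk(v)$ is the set of neighbours of $v$, and the star is $\st(v)=\lk(v)\cup\{v\}$.
We write $Z(\Gamma)$ for the set of vertices whose star is all of $\Gamma$. It generates the centre of $A_\Gamma$.

\subsection{Domination and the standard generators}

Recall that $u\leq v$ if $\lk(u)\subseteq\st(v)$.
The vertices of an equivalence class of this preorder are either pairwise adjacent, in which case we call the class \emph{abelian}, or pairwise non-adjacent.
By the \emph{standard generators} we mean the following automorphisms, and their outer classes. Each one fixes the vertices that are not mentioned.
\begin{itemize}
\item \emph{Inversions} $u\mapsto u^{-1}$.
\item \emph{Transvections} $u\mapsto uv$ and $u\mapsto vu$, for distinct vertices with $u\leq v$. The first is denoted $R_u^v$.
\item \emph{Partial conjugations} $\pi^v_K$, where $K$ is a union of components of $\Gamma\setminus\st(v)$, and each $u\in K$ is sent to $v^{-1}uv$.
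\end{itemize}
We call $u$, or $K$, the \emph{support} and $v$ the \emph{multiplier}.
Replacing $K$ by its complement in $\Gamma\setminus\st(v)$ replaces the outer class of $\pi^v_K$ by its inverse.

The standard generators generate a normal subgroup $\Out^0(A_\Gamma)$ of finite index in $\Out(A_\Gamma)$. Together with the symmetries of $\Gamma$ they generate the whole group \cite{Servatius,Laurence}.
The \emph{matrix} of an outer automorphism is that of its action on the abelianisation $\Z^\Gamma$, with rows and columns indexed by the vertices.

\subsection{Invariant subgraphs}

An outer automorphism \emph{preserves} $\Theta$ if it has a representative that maps $A_\Theta$ onto itself. It \emph{acts trivially} on $\Theta$ if it has a representative that is the identity on $A_\Theta$.
We say that $\pi^v_K$ \emph{separates} $\Theta$ if $\Theta\setminus\st(v)$ meets both $K$ and the complement of $K$.

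\begin{lem}\label{lem:separate}
A partial conjugation $\pi^v_K$ acts trivially on $\Theta$ if and only if it does not separate $\Theta$.
If it separates $\Theta$ and $v\notin\Theta$, then it does not map $A_\Theta$ into any conjugate of $A_\Theta$.
\end{lem}

\begin{proof}
If $\pi^v_K$ does not separate $\Theta$, then on $A_\Theta$ it agrees with the identity or with conjugation by $v$.
Otherwise choose $a,b\in\Theta\setminus\st(v)$ with $a\in K$ and $b\notin K$. The vertices $a,b,v$ are pairwise non-adjacent, so they generate a free retract $F$.
Suppose that $\pi^v_K$ acts trivially on $\Theta$, or that $v\notin\Theta$ and $A_\Theta$ is mapped into a conjugate of itself.
In either case, retracting to $F$ gives some $g\in F$ such that $v^{-1}av$ and $b$ both lie in $g\langle a,b\rangle g^{-1}$.
The free factor $\langle a,b\rangle$ is malnormal in $F$, so $g\in\langle a,b\rangle$. Hence $v^{-1}av\in\langle a,b\rangle$, which is false.
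\end{proof}

It follows that a group generated by a set of standard generators preserves $\Theta$ provided that the set passes two tests:
\begin{itemize}
\item no transvection in it has support in $\Theta$ and multiplier outside $\Theta$;
\item no partial conjugation in it with multiplier outside $\Theta$ separates $\Theta$.
\end{itemize}

\begin{lem}\label{lem:invariant}
The group $\Out^0(A_\Gamma)$ preserves the following subgraphs:
\begin{enumerate}[\normalfont(i)]
\item $U(x)=\{w\mid x\leq w\}$, for any vertex $x$;
\item $N(C)=\bigcup_{u\in C}\st(u)$, for any connected subgraph $C$ with at least two vertices.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the first test holds by transitivity.
If $v\notin U(x)$, then there is a vertex $t\in\lk(x)\setminus\st(v)$. It lies in the star of every vertex of $U(x)$, so all of $U(x)\setminus\st(v)$ lies in the component of $\Gamma\setminus\st(v)$ that contains $t$.

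For (ii), every $u\in N(C)$ has a neighbour $u'\in C$. If $u\leq w$ then $w\in\st(u')$, so $w\in N(C)$.
If $v\notin N(C)$, then $C$ is disjoint from $\st(v)$, and all of $N(C)\setminus\st(v)$ lies in the component of $\Gamma\setminus\st(v)$ that contains $C$.
\end{proof}

By (i), the matrices of $\Out^0(A_\Gamma)$ are block triangular for a suitable ordering of the vertices, with one diagonal block for each equivalence class.

\subsection{Restriction, projection and relative groups}

Let $\Delta$ be a subgraph of a graph $\Lambda$, and let $O\leq\Out(A_\Lambda)$.
If $O$ preserves either $\Delta$ or the kernel of $r_\Delta$, then
$$q_\Delta\colon O\to\Out(A_\Delta),\qquad [\phi]\mapsto[r_\Delta\circ\phi|_{A_\Delta}]$$
is a homomorphism.
In the first case it is a \emph{restriction map}, and its kernel consists of the elements that act trivially on $\Delta$. In the second it is a \emph{projection map}.
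In both cases the matrix of $q_\Delta(\Phi)$ is the principal submatrix of the matrix of $\Phi$ indexed by $\Delta$.

Given families $\G$ and $\HH$ of subgraphs of $\Lambda$, let $\Out^0(A_\Lambda;\G,\HH^t)$ be the group of those elements of $\Out^0(A_\Lambda)$ that preserve each member of $\G$ and act trivially on each member of $\HH$.
We call these the \emph{relative groups} of $\Lambda$, and we omit $\G$ when it is empty.
We use the following two results about them.

\begin{thm}[{Day--Wade \cite[Theorems D and E]{DW}}]\label{thm:DW}
Let $O$ be a relative group of $\Lambda$.
\begin{enumerate}[\normalfont(i)]
\item The group $O$ is generated by the standard generators that it contains.
\item If $O$ preserves a proper subgraph $\Delta$, then the kernel of the restriction map $q_\Delta$ is a relative group of $\Lambda$, and its image is a relative group of $\Delta$.
\end{enumerate}
\end{thm}

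Part (ii) is stated in \cite{DW} for saturated families $\G$. This is no restriction, since adding to $\G$ all the proper subgraphs that $O$ preserves does not change $O$.

\begin{defn}\label{d:FR}
Suppose $\Lambda$ is the disjoint union of non-empty subgraphs $\Lambda_1,\dots,\Lambda_k$ and isolated vertices $x_1,\dots,x_m$, with no edges between these parts.
Thus $A_\Lambda=A_{\Lambda_1}\ast\cdots\ast A_{\Lambda_k}\ast F_m$.
We call $\Out^0(A_\Lambda;\{\Lambda_1,\dots,\Lambda_k\}^t)$ a \emph{Fouxe-Rabinovitch group with $k+m$ factors}.
It has the CSP if each of its finite-index subgroups contains its intersection with a congruence subgroup of $\Out(A_\Lambda)$.
\end{defn}

\subsection{Separating triples}\label{sec:triples}

\begin{defn}
A \emph{separating triple} in $\Gamma$ is a set of three pairwise non-adjacent vertices such that, for each labelling of them as $a,b,c$, the vertices $b$ and $c$ lie in different components of $\Gamma\setminus\st(a)$.
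\end{defn}

For comparison, pairwise non-adjacent vertices $a,b,c$ form a SIL $(a,b\mid c)$ if the component of $\Gamma\setminus(\lk(a)\cap\lk(b))$ containing $c$ contains neither $a$ nor $b$ \cite{GPR}.

\begin{lem}\label{lem:triple is SIL}
If $\{a,b,c\}$ is a separating triple, then $(a,b\mid c)$ is a SIL.
\end{lem}

\begin{proof}
Let $K$ and $L$ be the components containing $c$ of $\Gamma\setminus\st(a)$ and $\Gamma\setminus\st(b)$ respectively.
Since $b\notin K\cup\st(a)$, no vertex of $K$ lies in $\st(b)$, and so $K\subseteq L$. By symmetry $K=L$.
Every vertex outside $K$ that is adjacent to $K$ therefore lies in $\lk(a)\cap\lk(b)$.
\end{proof}

\begin{ex}\label{ex:tower}
Let $\Gamma_1$ consist of two isolated vertices. Form $\Gamma_{j+1}$ by coning off $\Gamma_j$ with a new vertex $c_j$ and then adding an isolated vertex $w_j$, so that
$$A_{\Gamma_{j+1}}=(A_{\Gamma_j}\times\Z)\ast\Z .$$
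For $j\geq 1$, any two non-adjacent vertices of $\Gamma_j$ form a SIL with $w_j$ in $\Gamma_{j+1}$.

However, there is no separating triple.
A triple in $\Gamma_{j+1}$ cannot contain $w_j$, since the cone is connected. It cannot contain $c_j$, which has only one non-neighbour. So it would be a separating triple of $\Gamma_j$, and we conclude by induction.
There is no $\Z^2$--class either, because no two adjacent vertices have the same star.
So the automorphism groups of all these RAAGs have the CSP.
\end{ex}

\section{Congruence topologies}\label{sec:topologies}

Each topology we consider on a group has a base of neighbourhoods of the identity consisting of normal subgroups of finite index.
We call such a topology \emph{full} if every finite-index subgroup is open.
The congruence subgroups define the \emph{congruence topology} on $\Out(A)$, and hence on any subgroup $O$.
It is full on $O$ exactly when the kernel $\CK(O)$ of $\wh O\to\Out(\wh A)$ is trivial.

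\subsection{Extensions}

The next lemma is elementary. What matters for us is that it does not require the extension to split.

\begin{lem}\label{lem:extension}
Let $f\colon O\to O'$ be a continuous homomorphism with kernel $N$.
If the subspace topologies on $N$ and $f(O)$ are full, then so is the topology on $O$.
\end{lem}

\begin{proof}
Let $U$ have finite index in $O$. There is an open normal subgroup $V$ of $O$ with $V\cap N\subseteq U$.
The subgroup $f(U\cap V)$ has finite index in $f(O)$, so its preimage $(U\cap V)N$ is open.
Hence $U$ contains the open subgroup
\[V\cap(U\cap V)N=(U\cap V)(V\cap N).\qedhere\]
\end{proof}

The profinite topology on $\Z^n$ induces the full topology on each of its subgroups.
Applying Lemma~\ref{lem:extension} to one superdiagonal at a time, we see that
\begin{equation}\label{eq:unitriangular}
\text{the congruence topology is full on any group of unitriangular integer matrices.}
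\end{equation}

\begin{lem}\label{lem:continuous}
Restriction and projection maps are continuous for the congruence topologies.
\end{lem}

\begin{proof}
Let $K_\Delta$ be a characteristic subgroup of finite index in $A_\Delta$. Choose a characteristic subgroup $K$ of finite index in $A_\Lambda$ that is contained in $r_\Delta^{-1}(K_\Delta)$.
If $\phi$ acts on $A_\Lambda/K$ as conjugation by $g$, then $r_\Delta\circ\phi$ acts on $A_\Delta/K_\Delta$ as conjugation by $r_\Delta(g)$.
\end{proof}

\subsection{Comparing the congruence kernels}

\begin{lem}\label{lem:centre}
The centre of $\wh{A_\Gamma}$ is the closure of the centre of $A_\Gamma$.
\end{lem}

\begin{proof}
Minasyan proved that RAAGs are hereditarily conjugacy separable, and consequently that the centraliser in $\wh{A_\Gamma}$ of an element of $A_\Gamma$ is the closure of its centraliser in $A_\Gamma$ \cite[Theorem~1.1 and Section~12]{Minasyan}.
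The centraliser of a vertex $v$ is $A_{\st(v)}$. So a central element of $\wh{A_\Gamma}$ is fixed by the continuous extension of each retraction $r_{\st(v)}$.
The composition of all these retractions is $r_{Z(\Gamma)}$.
\end{proof}

\begin{lem}\label{lem:same kernel}
For any graph $\Gamma$ we have
$$\CK(\Aut(A_\Gamma))\cong\CK(\Out(A_\Gamma))=\CK(\Out^0(A_\Gamma)).$$
Furthermore, $\Out^0(A_\Gamma)$ contains every outer automorphism that acts trivially on $(\Z/2)^\Gamma$.
\end{lem}

\begin{proof}
Profinite completion is right exact, so we have an exact sequence
$$\wh{A_\Gamma}\to\wh{\Aut(A_\Gamma)}\to\wh{\Out(A_\Gamma)}\to1 .$$
A lift of an element of $\CK(\Out(A_\Gamma))$ acts on $\wh{A_\Gamma}$ as an inner automorphism, and it can be corrected by an element of $\wh{A_\Gamma}$ so as to act trivially.
Thus the natural map $\CK(\Aut(A_\Gamma))\to\CK(\Out(A_\Gamma))$ is onto.
An element of its kernel comes from a central element of $\wh{A_\Gamma}$, and is trivial by Lemma~\ref{lem:centre}.

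Now suppose $\Phi\sigma$ acts trivially on $(\Z/2)^\Gamma$, where $\Phi\in\Out^0(A_\Gamma)$ and $\sigma$ is a graph symmetry.
By Lemma~\ref{lem:invariant}, $\sigma$ maps each set $U(x)$ to itself, and hence each equivalence class to itself.
A transposition of two equivalent vertices is a product of transvections and inversions, so $\sigma\in\Out^0(A_\Gamma)$.
Therefore $\Out^0(A_\Gamma)$ contains a congruence subgroup, and its closure in $\wh{\Out(A_\Gamma)}$ contains the congruence kernel.
This closure is the profinite completion of $\Out^0(A_\Gamma)$.
\end{proof}

Let $X_1,\dots,X_t$ be the $\Z^2$--classes of $\Gamma$. Taking the corresponding diagonal blocks gives a homomorphism
$$\rho=(\rho_{X_1},\dots,\rho_{X_t})\colon\Out^0(A_\Gamma)\to\GL(2,\Z)^t .$$

\begin{proof}[Proof of Theorem~\ref{thms:retract}]
The two vertices of a $\Z^2$--class $X$ have the same star. So each automorphism of $A_X\cong\Z^2$ extends to $A_\Gamma$ by fixing all other vertices.
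This defines a section $s$ of $\rho$.

Give $\GL(2,\Z)^t$ its usual congruence topology. The map $\rho$ is clearly continuous.
So is $s$: if $A_\Gamma/K$ has exponent $m$, then $s$ sends matrices congruent to the identity modulo $m$ to automorphisms that act trivially on $A_\Gamma/K$.
Hence $\rho$ and $s$ induce homomorphisms between the two congruence kernels, and
\begin{equation}\label{eq:retraction}
\wh\rho\colon\CK(\Out^0(A_\Gamma))\to\CK(\GL(2,\Z))^t
\end{equation}
is a split surjection.
The target is $(\wh F_\omega)^t$ by \cite{Melnikov}, and Lemma~\ref{lem:same kernel} completes the proof.
\end{proof}

\section{Partial conjugations and free products}\label{sec:pieces}

We now establish the CSP for two kinds of group that appear at the end of the induction in Section~\ref{sec:main}.

\subsection{Commuting partial conjugations}

\begin{lem}\label{lem:abelian}
Let $O\leq\Out(A_\Lambda)$ be an abelian group generated by partial conjugations.
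Then the congruence topology on $O$ is full.
This remains true if we only use finite quotients of $A_\Lambda$ that are nilpotent of class at most two.
\end{lem}

\begin{proof}
Let $\phi$ be a product of partial conjugations, so that each vertex $a$ is sent to a conjugate $g_a^{-1}ag_a$.
For a vertex $v\notin\st(a)$, let $e_{v,a}(\phi)$ be the exponent sum of $v$ in $g_a$.
Let $h_{v,a}$ be the map from $A_\Lambda$ onto the integral Heisenberg group that sends $v$ and $a$ to its two generators and kills all other vertices. Then
\begin{equation}\label{eq:heisenberg}
h_{v,a}(\phi(a))=h_{v,a}(a)\,h_{v,a}(a^{-1}v^{-1}av)^{e_{v,a}(\phi)} .
\end{equation}
In particular $e_{v,a}(\phi)$ does not depend on the choice of $g_a$.
It is additive in $\phi$, because partial conjugations act trivially on the abelianisation.
For $a,b\notin\st(v)$ the difference $e_{v,a}-e_{v,b}$ vanishes on inner automorphisms. Together these differences give a homomorphism $e\colon O\to\Z^N$, for some $N$.

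We claim that $e$ is injective.
Since $O$ is abelian, each of its elements is represented by a product $\prod_v\phi_v$, where $\phi_v$ is a product of partial conjugations with multiplier $v$ and their inverses.
The automorphism $\phi_v$ conjugates each $a\notin\st(v)$ by some power $v^{n_a}$, and $e_{v,a}$ takes the value $n_a$ on the product.
If $e$ vanishes, then $n_a$ is independent of $a$, so each $\phi_v$ is inner.

It remains to see that $e$ is continuous.
Given $m\geq1$, let $K$ be generated by $[[A_\Lambda,A_\Lambda],A_\Lambda]$ and all $m^2$--th powers.
This is a characteristic subgroup of finite index, and it is killed by the reduction modulo $m$ of each $h_{v,a}$.
Suppose $\phi$ acts on $A_\Lambda/K$ as $x\mapsto g^{-1}xg$.
By \eqref{eq:heisenberg}, each $e_{v,a}(\phi)$ is congruent modulo $m$ to the exponent sum of $v$ in $g$. Hence $e(\phi)\in m\Z^N$.
\end{proof}

\subsection{Free products with two factors}

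We use the following property of free profinite products \cite[Theorem~9.1.12]{RZ}. If $P=P_1\amalg P_2$ and $g\in P\setminus P_1$, then $P_1\cap gP_1g^{-1}=1$. Also $P_1\cap P_2=1$.

\begin{prop}\label{prop:two factors}
A Fouxe-Rabinovitch group with two factors has the congruence subgroup property.
\end{prop}

\begin{proof}
Let $O$ be the group, with notation as in Definition~\ref{d:FR}, and write $A=A_\Lambda$ and $A_i=A_{\Lambda_i}$.
If $k=0$ then $O=\Out(F_2)$, and the result follows from Asada's theorem \cite{Asada} and Lemma~\ref{lem:same kernel}.

In the other two cases we use the following observation.
Suppose $f\colon H\to\Out(A)$ is a homomorphism, and that the kernel of the induced map $\wh H\to\Out(\wh A)$ lies in the closure of $\ker f$.
Then the profinite completion of $f(H)$ embeds in $\Out(\wh A)$, so the congruence topology on $f(H)$ is full.

We also need to know the standard generators in $O$.
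Since $O$ acts trivially on $\Lambda_i$, no inversion or transvection in $O$ has support in $\Lambda_i$, and by Lemma~\ref{lem:separate} no partial conjugation in $O$ separates $\Lambda_i$.

Suppose that $k=2$.
For $(\alpha,\beta)\in A_1\times A_2$, let $f(\alpha,\beta)$ act on $A_1$ as conjugation by $\alpha$ and on $A_2$ as conjugation by $\beta$.
By Theorem~\ref{thm:DW} and the previous paragraph, $O=f(A_1\times A_2)$.
Assume that $(\alpha,\beta)\in\wh A_1\times\wh A_2$ acts on $\wh A=\wh A_1\amalg\wh A_2$ as conjugation by $g$.
Then $g$ normalises both factors, so it lies in both, and $g=1$.
Thus $\alpha$ and $\beta$ are central in their respective factors. By Lemma~\ref{lem:centre}, the pair lies in the closure of $\ker f$.

Finally suppose that $k=1$, and write $A=A_1\ast\langle x\rangle$.
For $(\alpha,\beta)\in A_1\times A_1$, let $f(\alpha,\beta)$ fix $A_1$ and send $x$ to $\alpha^{-1}x\beta$.
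This time Theorem~\ref{thm:DW} shows that $O$ is generated by $f(A_1\times A_1)$ and the inversion of $x$, which normalises it.
So $f(A_1\times A_1)$ has index two in $O$. It is open, since it is detected by the action on $(\Z/3)^\Lambda$, and it suffices to prove that its topology is full.

Assume that $(\alpha,\beta)\in\wh A_1\times\wh A_1$ acts on $\wh A$ as $y\mapsto g^{-1}yg$.
Then $g$ centralises $\wh A_1$, so it lies in the centre of $\wh A_1$, and
$$x=(g\alpha^{-1})\,x\,(\beta g^{-1}).$$
Given a finite quotient $P$ of $A_1$, map $\wh A$ to $(P\times P)\rtimes\Z/2$ by sending $\wh A_1$ to the first copy of $P$ and $x$ to the involution that swaps the two copies.
The displayed equation shows that $g\alpha^{-1}$ and $\beta g^{-1}$ are both trivial in $P$.
As $P$ was arbitrary, $\alpha=\beta=g$.
For $z$ in the centre of $A_1$ the automorphism $f(z,z)$ is inner, so Lemma~\ref{lem:centre} again puts $(\alpha,\beta)$ in the closure of $\ker f$.
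\end{proof}

\section{The congruence kernel when there is no separating triple}\label{sec:main}

\subsection{Outline of proof}

We must show that the map \eqref{eq:retraction} is injective.
To do so we enlarge the congruence topology on $\Out^0(A_\Gamma)$ by declaring the preimage under $\rho$ of every finite-index subgroup to be open, and we prove that the resulting topology is full.

The proof is an induction over relative groups.
In Section~\ref{sec:terminal} we describe those on which no restriction map is of any further use.
In Section~\ref{sec:stages} we isolate the information about $\Gamma$ that survives each step of the induction.
The two are combined in Section~\ref{sec:induction}.

\subsection{Groups with no non-trivial restriction}\label{sec:terminal}

Call a relative group of $\Lambda$ \emph{terminal} if it acts trivially on every proper subgraph that it preserves.
The following classification is due to Day and Wade \cite[Section~5]{DW}. We need to know how each group acts, and not only its isomorphism type, so we include a proof.

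\begin{prop}\label{prop:terminal}
Let $O$ be a non-trivial terminal relative group of $\Lambda$. Then one of the following holds.
\begin{enumerate}[\normalfont(T1)]
\item The graph $\Lambda$ is complete, and $O$ is the group of all automorphisms of $\Z^\Lambda$ that fix each vertex of some subgraph $\Lambda_0$.
\item The set $Z=Z(\Lambda)$ is non-empty and proper, and $O$ acts trivially on it. The image of the projection map $q_{\Lambda\setminus Z}$ is a relative group, and its kernel acts faithfully on $\Z^\Lambda$ by unitriangular matrices.
\item The group $O$ is a Fouxe-Rabinovitch group with at least two factors.
\item The group $O$ is abelian and is generated by partial conjugations.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\G$ be the set of all proper subgraphs preserved by $O$.
It contains the proper subgraphs in the families that define $O$, and therefore
\begin{equation}\label{eq:terminal}
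O=\Out^0(A_\Lambda;\G^t).
\end{equation}
If $\Lambda$ is complete, then (T1) holds with $\Lambda_0$ the union of the members of $\G$.

Suppose $Z$ is non-empty and proper, and put $\Delta=\Lambda\setminus Z$. Then $A_\Lambda=A_\Delta\times A_Z$, and $Z\in\G$.
The projection $q_\Delta$ maps $O$ into the relative group of $\Delta$ whose elements act trivially on $\Theta\cap\Delta$ for every $\Theta\in\G$.
It is onto by \eqref{eq:terminal}, since we can extend automorphisms by the identity on $A_Z$.
An element of the kernel is represented by an automorphism that fixes $A_Z$ and multiplies each vertex of $\Delta$ by an element of $A_Z$. This gives (T2).

From now on assume $Z$ is empty. We make two observations.
\begin{enumerate}[(a)]
\item No partial conjugation in $O$ separates a member of $\G$, or a pair of adjacent vertices.
\item If $u$ is the support of an inversion or a transvection in $O$, then $u$ is isolated and lies in no member of $\G$.
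\end{enumerate}
The first follows from Lemma~\ref{lem:separate}.
For the second, $u$ lies in no member of $\G$ because its class in $\Z^\Lambda$ is moved.
If $w$ is a neighbour of $u$, then Lemma~\ref{lem:invariant} forces $N(\{u,w\})=\Lambda$.
So if $u$ is not isolated, $\Lambda$ is the join of the non-empty graphs $\lk(u)$ and $\Lambda'=\Lambda\setminus\lk(u)$.
A vertex of $\lk(u)$ that dominated a vertex of $\Lambda'$ would lie in $Z$, and a partial conjugation with multiplier in $\lk(u)$ fixes $\Lambda'$.
Thus $\Lambda'$ is a member of $\G$ containing $u$, a contradiction.

Say two vertices are \emph{linked} if they are adjacent or lie in a common member of $\G$.
We use the word \emph{block} for a class of the equivalence relation that this generates.

Suppose there are at least two blocks.
Then $\Lambda$ is disconnected, and each of its components with more than one vertex is in $\G$, by Lemma~\ref{lem:invariant}.
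So each block is either a union of members of $\G$, or a single isolated vertex lying in no member.
Let $\Lambda_1,\dots,\Lambda_k$ be the blocks of the first kind.
By (b), no transvection in $O$ has support in $\Lambda_i$.
A vertex outside $\Lambda_i$ has no neighbour in $\Lambda_i$, so by (a) no partial conjugation in $O$ with such a multiplier separates $\Lambda_i$.
Theorem~\ref{thm:DW} now gives $\Lambda_i\in\G$.
Every member of $\G$ lies in some $\Lambda_i$, so \eqref{eq:terminal} gives (T3).

Finally, suppose there is just one block.
By (b) and Theorem~\ref{thm:DW}, $O$ is generated by partial conjugations.
Let $\pi^x_K$ and $\pi^y_L$ be two of these. They commute if $x$ and $y$ are equal or adjacent, so assume not.
Replacing supports by their complements if necessary, we may assume $y\notin K$ and $x\notin L$.
If $K$ and $L$ are disjoint then again the two automorphisms commute. We show that they must be.

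If not, then since there is only one block, some $z\in K\cap L$ is linked to some $t\notin K\cap L$.
By (a) there is a set $\Theta$ containing $z$ and $t$ that no partial conjugation in $O$ separates.
In particular $t$ lies in both $K\cup\st(x)$ and $L\cup\st(y)$.
By symmetry we may assume $t\notin K$, so that $t\in\st(x)$.
Since $x\notin L\cup\st(y)$, we have $t\neq x$ and $t\notin L$. Hence $t$ is adjacent to both $x$ and $y$.

Put $\Omega=\st(t)\cup\Theta$.
If $v\notin\Omega$, then $t\notin\st(v)$, and $\st(t)\setminus\st(v)$ lies in a single component of $\Lambda\setminus\st(v)$.
As $t$ is also in $\Theta$, no partial conjugation in $O$ with multiplier $v$ separates $\Omega$. So $O$ preserves $\Omega$.
But $\pi^x_K$ separates $z$ from $y$, and both are in $\Omega$, so (a) forces $\Omega=\Lambda$.
Then $\Lambda\setminus\st(t)$ is contained in $\Theta$, and every partial conjugation in $O$ with multiplier $t$ is inner.
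It follows that $\Lambda\setminus\{t\}\in\G$. This subgraph is separated by $\pi^x_K$, contradicting (a).
Hence (T4) holds.
\end{proof}

\subsection{Keeping track of the original graph}\label{sec:stages}

Fix the graph $\Gamma$. Domination and equivalence classes will always refer to $\Gamma$, even when we are working in a subgraph.

\begin{defn}\label{d:stage}
A \emph{stage} is a pair $(\Lambda,O)$, where $\Lambda$ is a subgraph of $\Gamma$ and $O$ is a relative group of $\Lambda$, satisfying the following conditions.
\begin{enumerate}[(S1)]
\item If $\Out^0(A_\Gamma)$ preserves a subgraph $\Theta$, then each element of $O$ maps $A_{\Theta\cap\Lambda}$ into a conjugate of itself.
\item Each abelian equivalence class $X$ with $|X|\geq2$ is either \emph{active} or \emph{inert}.
Active means that $X\subseteq\Lambda$ and that $R_x^y\in O$ for all distinct $x,y\in X$.
Inert means that, for every element of $O$, the principal submatrix indexed by $X\cap\Lambda$ is the identity.
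\end{enumerate}
\end{defn}

The pair $(\Gamma,\Out^0(A_\Gamma))$ is a stage.

\begin{lem}\label{lem:inherit}
Let $(\Lambda,O)$ be a stage.
\begin{enumerate}[\normalfont(i)]
\item If $O$ preserves a proper subgraph $\Delta$, then $(\Delta,q_\Delta(O))$ and $(\Lambda,\ker q_\Delta)$ are stages.
\item If $O$ is as in {\normalfont(T2)} and $\Delta=\Lambda\setminus Z(\Lambda)$, then $(\Delta,q_\Delta(O))$ is a stage.
\end{enumerate}
\end{lem}

\begin{proof}
These are relative groups, by Theorem~\ref{thm:DW} and Proposition~\ref{prop:terminal}.
Condition (S1) passes to subgroups.
It also passes to images: if $\phi$ maps $A_{\Theta\cap\Lambda}$ into $gA_{\Theta\cap\Lambda}g^{-1}$, then $r_\Delta\circ\phi$ maps $A_{\Theta\cap\Delta}$ into $r_\Delta(g)A_{\Theta\cap\Delta}r_\Delta(g)^{-1}$.

An inert class stays inert in all cases, since $q_\Delta$ takes a principal submatrix. So let $X$ be active.
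In (i), the transvections between vertices of $X$ preserve $\Delta$, and therefore $X$ is either contained in $\Delta$ or disjoint from it.
In the first case $X$ is active for the image and inert for the kernel. In the second it is inert for the image and active for the kernel.
In (ii), the group $O$ acts trivially on $Z(\Lambda)$, so $X\subseteq\Delta$ and $X$ is active for the image.
\end{proof}

The next two lemmas are where the two features of $\Gamma$ from the introduction appear.

\begin{lem}\label{lem:GL is a class}
Let $(\Lambda,O)$ be a stage as in {\normalfont(T1)}, and let $B=\Lambda\setminus\Lambda_0$.
If $|B|\geq2$, then $B$ is an entire abelian equivalence class of $\Gamma$.
\end{lem}

\begin{proof}
For distinct $x,y\in B$ we have $R_x^y\in O$.
Applying (S1) to $U(x)$, and passing to the abelianisation, shows that $x\leq y$.
So $B$ lies in a single class $X$, which is abelian since $\Lambda$ is complete.
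This class is not inert, so it is active.
Hence $X\subseteq\Lambda$ and every vertex of $X$ is moved by $O$. It follows that $X=B$.
\end{proof}

\begin{lem}\label{lem:three factors}
Let $(\Lambda,O)$ be a stage in which $O$ is a Fouxe-Rabinovitch group with at least three factors.
Then $\Gamma$ has a separating triple.
\end{lem}

\begin{proof}
Choose vertices $a,b,c$ from three different parts of the decomposition of $\Lambda$ in Definition~\ref{d:FR}. They are pairwise non-adjacent.
The group $O$ contains the partial conjugation $\pi$ of $A_\Lambda$ whose multiplier is $a$ and whose support is the part containing $b$.

Suppose $b$ and $c$ lie in the same component $C$ of $\Gamma\setminus\st(a)$.
By Lemma~\ref{lem:invariant}, $\Out^0(A_\Gamma)$ preserves $N(C)$, and this subgraph contains $b$ and $c$ but not $a$.
Since $\pi$ separates $N(C)\cap\Lambda$, Lemma~\ref{lem:separate} contradicts (S1).
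So the star of $a$ separates $b$ from $c$ in $\Gamma$. The same argument applies to each labelling of the three vertices.
\end{proof}

\subsection{The induction}\label{sec:induction}

Let $(\Lambda,O)$ be a stage.
By (S1) for the subgraphs $U(x)$, the matrices of $O$ are block triangular with respect to the equivalence classes.
So for each $\Z^2$--class $X$ contained in $\Lambda$, the diagonal block gives a homomorphism $\rho_X\colon O\to\GL(2,\Z)$.
Define the \emph{extended topology} on $O$ to be the one generated by the congruence topology of $\Out(A_\Lambda)$ and by the preimages, under these maps $\rho_X$, of all finite-index subgroups of $\GL(2,\Z)$.

\begin{prop}\label{prop:full}
Suppose that every Fouxe-Rabinovitch group with at least three factors that occurs in a stage has the CSP.
Then the extended topology of every stage is full.
\end{prop}

\begin{proof}
Let $(\Lambda,O)$ be a stage.
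We use induction, first on the number of vertices of $\Lambda$, and then on the number of proper subgraphs on which $O$ does not act trivially.
The maps $q_\Delta$ of Lemma~\ref{lem:inherit} are continuous for the extended topologies. This follows from Lemma~\ref{lem:continuous} and the fact that $\rho_X\circ q_\Delta=\rho_X$ when $X\subseteq\Delta$.

Suppose $O$ is not terminal, so it preserves a proper subgraph $\Delta$ on which it does not act trivially.
The image and the kernel of $q_\Delta$ are stages, and both come earlier in the induction.
The extended topology on the kernel is its subspace topology in $O$. So Lemma~\ref{lem:extension} applies.

We may now assume that $O$ is non-trivial and terminal, and we go through the cases of Proposition~\ref{prop:terminal}.

In case (T1), let $B=\Lambda\setminus\Lambda_0$. The action on $\Z^\Lambda/\Z^{\Lambda_0}$ gives a surjection $O\to\GL(|B|,\Z)$ whose kernel is unitriangular.
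We claim that it is continuous for the profinite topology on the target.
This is clear if $|B|=1$, and it follows from \cite{BLS,Mennicke} if $|B|\geq3$.
If $|B|=2$, then $B$ is a $\Z^2$--class by Lemma~\ref{lem:GL is a class}, and the map is $\rho_B$. It is therefore continuous by the definition of the extended topology.
We conclude using \eqref{eq:unitriangular} and Lemma~\ref{lem:extension}.

In case (T2), the image of the projection map is a stage with fewer vertices, and the topology on the kernel is full by \eqref{eq:unitriangular}. So Lemma~\ref{lem:extension} applies again.

In the remaining cases the congruence topology is already full.
For (T3) this is Proposition~\ref{prop:two factors} when there are two factors, and it is our hypothesis when there are more.
For (T4) it is Lemma~\ref{lem:abelian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:main} and Proposition~\ref{props:reduction}]
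The hypothesis of Proposition~\ref{prop:full} holds by assumption in Proposition~\ref{props:reduction}.
If $\Gamma$ has no separating triple, then it holds vacuously, by Lemma~\ref{lem:three factors}.
In either case the extended topology on $\Out^0(A_\Gamma)$ is full.
This says that the natural map
$$\wh{\Out^0(A_\Gamma)}\to\Out(\wh{A_\Gamma})\times\wh{\GL(2,\Z)}^{\,t}$$
is injective.
So the split surjection \eqref{eq:retraction} is an isomorphism, and the result follows from Lemma~\ref{lem:same kernel}.
\end{proof}

\section{When nilpotent quotients suffice}\label{sec:nilpotent}

Let $\IA_\Gamma$ be the kernel of the action of $\Out(A_\Gamma)$ on $\Z^\Gamma$.
We need two known results, one for each direction of Theorem~\ref{thms:nilpotent}.
\begin{itemize}
\item If $\Gamma$ has no SIL, then $\IA_\Gamma$ is abelian and is generated by the partial conjugations. This follows from \cite{Day,Wade,GPR}, and is stated in this form in \cite[Proposition~2.7]{Sale}.
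\item If $\Gamma$ has a SIL or an equivalence class of size two, then every finite group is a quotient of some finite-index subgroup of $\Out(A_\Gamma)$ \cite[Theorem~2]{GS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thms:nilpotent}]
Clearly (2) implies (1).

Assume (3), and give $\Out(A_\Gamma)$ the topology defined by the finite characteristic quotients of $A_\Gamma$ of class at most two.
The subgroup $\Out^0(A_\Gamma)$ is open, by Lemma~\ref{lem:same kernel}, and we must show that its topology is full.
Let $Q$ be its group of matrices.
Taking diagonal blocks maps $Q$ onto the product of the groups $\GL(|X|,\Z)$, over all equivalence classes $X$, and the kernel is unitriangular.
No class has size two, so the congruence topology on $Q$ is full by \cite{BLS,Mennicke}, \eqref{eq:unitriangular} and Lemma~\ref{lem:extension}.
The topology on $\IA_\Gamma$ is full by Lemma~\ref{lem:abelian}.
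One more application of Lemma~\ref{lem:extension} gives (2).

Finally, assume that (1) holds and (3) fails, and let $n$ be the number of vertices of $\Gamma$.
Then every alternating group $\Alt(M)$ is a subquotient of $\Aut(P)$ for some finite nilpotent group $P$ generated by $n$ elements.
The group $\Aut(P)$ is the product of the automorphism groups of the Sylow subgroups of $P$.
For a Sylow $p$--subgroup, the automorphisms that act trivially on the Frattini quotient form a $p$--group.
So for $M\geq5$ the simple group $\Alt(M)$ is a subquotient of $\GL(n,\mathbb F_p)$ for some prime $p$.

Choose $\ell\in\{3,5\}$ different from $p$.
An $\ell$--subgroup of $\GL(n,\mathbb F_p)$ is conjugate, over the algebraic closure, to a group of monomial matrices.
It therefore has an abelian subgroup of rank at most $n$ and index at most $n!$.
Hence an elementary abelian $\ell$--group that is a subquotient of $\GL(n,\mathbb F_p)$ has order at most $\ell^n n!$.
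But $\Alt(M)$ contains $(\Z/\ell)^{\lfloor M/\ell\rfloor}$, and for large $M$ this is a contradiction.
\end{proof}

\begin{thebibliography}{GPR12}

\bibitem[Asa01]{Asada}
M.~Asada, The faithfulness of the monodromy representations associated with certain families of algebraic curves, \emph{J. Pure Appl. Algebra} 159 (2001), 123--147.

\bibitem[BLS64]{BLS}
H.~Bass, M.~Lazard and J.-P.~Serre, Sous-groupes d'indice fini dans $\mathrm{SL}(n,\Z)$, \emph{Bull. Amer. Math. Soc.} 70 (1964), 385--392.

\bibitem[BL18]{BL-free}
D.~E.-C.~Ben-Ezra and A.~Lubotzky, The congruence subgroup problem for low rank free and free metabelian groups, \emph{J. Algebra} 500 (2018), 171--192.

\bibitem[BL22]{BL-nilpotent}
D.~E.-C.~Ben-Ezra and A.~Lubotzky, The congruence subgroup problem for finitely generated nilpotent groups, \emph{J. Group Theory} 25 (2022), 411--432.

\bibitem[Bog09]{Boggi}
M.~Boggi, The congruence subgroup property for the hyperelliptic modular group: the open surface case, \emph{Hiroshima Math. J.} 39 (2009), 351--362.

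\bibitem[BER11]{BER}
K.-U.~Bux, M.~V.~Ershov and A.~S.~Rapinchuk, The congruence subgroup property for $\Aut F_2$: a group-theoretic proof of Asada's theorem, \emph{Groups Geom. Dyn.} 5 (2011), 327--353.

\bibitem[CV11]{CV}
R.~Charney and K.~Vogtmann, Subgroups and quotients of automorphism groups of RAAGs, in \emph{Low-dimensional and symplectic topology}, Proc. Sympos. Pure Math. 82, Amer. Math. Soc., 2011, 9--27.

\bibitem[Day09]{Day}
M.~B.~Day, Symplectic structures on right-angled Artin groups: between the mapping class group and the symplectic group, \emph{Geom. Topol.} 13 (2009), 857--899.

\bibitem[DW19]{DW}
M.~B.~Day and R.~D.~Wade, Relative automorphism groups of right-angled Artin groups, \emph{J. Topol.} 12 (2019), 759--798.

\bibitem[DDH89]{DDH}
S.~Diaz, R.~Donagi and D.~Harbater, Every curve is a Hurwitz space, \emph{Duke Math. J.} 59 (1989), 737--746.

\bibitem[GS18]{GS}
V.~Guirardel and A.~Sale, Vastness properties of automorphism groups of RAAGs, \emph{J. Topol.} 11 (2018), 30--64.

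\bibitem[GPR12]{GPR}
M.~Gutierrez, A.~Piggott and K.~Ruane, On the automorphisms of a graph product of abelian groups, \emph{Groups Geom. Dyn.} 6 (2012), 125--153.

\bibitem[Lau95]{Laurence}
M.~R.~Laurence, A generating set for the automorphism group of a graph group, \emph{J. London Math. Soc. (2)} 52 (1995), 318--334.

\bibitem[Mel76]{Melnikov}
O.~V.~Melnikov, Congruence kernel of the group $\mathrm{SL}_2(\Z)$, \emph{Dokl. Akad. Nauk SSSR} 228 (1976), 1034--1036.

\bibitem[Men65]{Mennicke}
J.~L.~Mennicke, Finite factor groups of the unimodular group, \emph{Ann. of Math. (2)} 81 (1965), 31--37.

\bibitem[Min12]{Minasyan}
A.~Minasyan, Hereditary conjugacy separability of right angled Artin groups and its applications, \emph{Groups Geom. Dyn.} 6 (2012), 335--388.

\bibitem[RZ10]{RZ}
L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem[Sal20]{Sale}
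A.~Sale, On virtual indicability and property (T) for outer automorphism groups of RAAGs, arXiv:2011.03576.

\bibitem[Ser89]{Servatius}
H.~Servatius, Automorphisms of graph groups, \emph{J. Algebra} 126 (1989), 34--60.

\bibitem[Wad12]{Wade}
R.~D.~Wade, \emph{Symmetries of free and right-angled Artin groups}, DPhil thesis, University of Oxford, 2012.

\end{thebibliography}

\end{document}
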